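\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\tX}{{\widetilde{X}}}
\newcommand{\tY}{{\widetilde{Y}}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\isom}{\cong}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{\textbf{.}}{.5em}{\thmnote{#3}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}
{\theoremstyle{citing}
\newtheorem*{custom}{}}

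\title[Rigid Lagrangian fibrations]{Rigid Lagrangian fibrations of irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct five $\Q$-factorial terminal irreducible symplectic varieties, of dimensions $4$, $4$, $4$, $6$ and $8$, with a Lagrangian fibration over projective space whose general singular fibers have Kodaira type III or IV and keep this type in every deformation. Thus Sawon's semistability conjecture does not extend to terminal symplectic varieties. We deduce that the monodromy groups of isotrivial Lagrangian fibrations over $\P^n$, $n\geq 2$, with reduced general singular fibers are exactly the reflection groups $G_4$, $G_5$, $G_8$, $G_{25}$ and $G_{32}$.
\end{abstract}

\maketitle

\setlength{\parindent}{0em}
\setlength{\parskip}{0.3em}
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

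In \cite{Le16} Lehn used deformations of Lagrangian subvarieties to simplify the singular fibers of a Lagrangian fibration on an irreducible symplectic manifold. After a deformation of the fibration, the general singular fibers have type I, II, III or IV in the classification of Hwang-Oguiso \cite{HO09}. Sawon \cite{Sa22} obtained a similar result independently, and Kim-Oguiso-Shinder \cite[Corollary 1.2]{KOS} recently proved that these fibers can moreover be taken reduced, see also \cite{KV}.

What is left is to get rid of the additive types II, III and IV. This is the problem with which \cite{Le16} closes, and Sawon \cite[Conjecture 1]{Sa22} conjectured that it can always be done: a sufficiently general Lagrangian fibration should be semistable in codimension one. In the meantime the deformation theory of symplectic manifolds has been extended to symplectic varieties \cite{Na06,BL22}, among which the $\Q$-factorial terminal ones take the place of manifolds. We show that in this class additive fibers cannot be removed, even when the base is projective space and the regular locus is simply connected.

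\begin{custom}[Theorem \ref{thm main}]
Let $W\subset \operatorname{GL}_{n+1}(\C)$ be one of the five reflection groups in the table below. There is a projective, $\Q$-factorial, terminal, irreducible symplectic variety $X$ of dimension $2n$ with an isotrivial Lagrangian fibration $f:X\to\P^n$ such that the following hold.
\begin{enumerate}
\item The regular locus of $X$ is simply connected and $b_2(X)=4$.
\item The discriminant of $f$ is the union of the mirrors of $W$. The general singular fibers are reduced and irreducible. Their type and the monodromy group $G$ of $f$ are given in the table.
\item Every small deformation of $f$ is isomorphic to $f$ locally over $\P^n$. In particular, it has the same singular fibers, and none of its general singular fibers is semistable.
\end{enumerate}
\end{custom}

\begin{center}
\begin{tabular}{c|ccccc}
$W$ & $G(3,3,3)$ & $W(B_3)$ & $G_{25}$ & $W(D_4)$ & $W(A_5)$\\ \hline
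$\dim X$ & $4$ & $4$ & $4$ & $6$ & $8$\\
number of mirrors & $9$ & $9$ & $12$ & $12$ & $15$\\
type of singular fibers & IV & IV & III & IV & IV\\
$G$ & $G_4$ & $G_5$ & $G_8$ & $G_{25}$ & $G_{32}$
\end{tabular}
\end{center}

Here the groups carry their Shephard-Todd names. In the language of \cite{Le16}, the locus $M_Y$ along which such an additive fiber $Y$ deforms locally trivially is the whole deformation space of the fibration.

The list of dimensions, fiber types and monodromy groups cannot be enlarged within isotrivial fibrations.

\begin{custom}[Theorem \ref{thm groups}]
Let $n\geq 2$. A finite group $G\subset\operatorname{GL}_n(\C)$ is the monodromy group of an isotrivial Lagrangian fibration $X\to\P^n$ with $X$ terminal and with reduced general singular fibers if and only if it is one of $G_4$, $G_5$, $G_8$, $G_{25}$, $G_{32}$.
\end{custom}

We do not settle Sawon's conjecture for manifolds: our five varieties are smooth in codimension three, but they are singular, see Theorem \ref{thm singular}. They do restrict the possible proofs. The local structure of the fibration over the complement of a codimension two subset of $\P^n$, simple connectedness, unobstructedness of deformations and the local Torelli theorem are all available for them, so these facts alone cannot imply the conjecture.

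Known irreducible symplectic varieties mostly arise from moduli spaces of sheaves \cite{PR23}, from terminalizations of quotients \cite{BGMM}, or from compactified Prym and intermediate Jacobian fibrations \cite{MT07,Sac24,LLX}. Isotrivial Lagrangian fibrations were studied by Sawon \cite{Sa14}, Kim-Laza-Martin \cite{KLM} and Varvak \cite{Va25}. We have not found our examples in this literature. Their source is a flat K\"ahler metric on $\P^n$ with cone singularities along the mirrors of $W$. Such metrics are the parabolic case of the Dunkl systems of Couwenberg-Heckman-Looijenga \cite{CHL}, see also Panov \cite{Pa09} for $n=2$. For our five groups the cone angle is that of a Kodaira fiber of type III or IV, and the holonomy preserves a lattice. The quotient of the cotangent bundle by this lattice is a Lagrangian fibration, which we compactify with the minimal model program, as is done in \cite{Sac24,LLX}. Rigidity comes from a computation in the braid group of $W$.

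The article is organized as follows. In section \ref{sec monodromy} we show that only five monodromy groups are possible. Section \ref{sec affine} provides the affine structures and their lattices, and in section \ref{sec construction} we build the symplectic varieties. Section \ref{sec rigidity} contains the computation of $b_2$ and the proofs of both theorems above. In section \ref{sec singularities} we prove that the varieties are singular.

\section*{Notations and conventions}

We work over $\C$. A \emph{symplectic variety} is a normal projective variety $X$ with a symplectic form $\sigma$ on $X^\reg$ that extends holomorphically to a resolution. It is \emph{irreducible} if on every finite quasi-\'etale cover the algebra of reflexive forms is generated by the pullback of $\sigma$. A \emph{Lagrangian fibration} is a surjective morphism $f:X\to \P^n$ with connected fibers whose general fiber is Lagrangian. It is then equidimensional, see \cite{Schw} or \cite[Proposition 114]{dCKS}. A \emph{general singular fiber} is the fiber over a general point of a divisorial component of the discriminant, and its \emph{type} is the Kodaira type of its characteristic cycle \cite{HO09}. We call $f$ \emph{isotrivial} if its smooth fibers $X_b$ are mutually isomorphic. Its monodromy group is then finite, and we regard it as a subgroup of $\operatorname{GL}(H^{0,1}(X_b))$.

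A \emph{reflection} is a diagonalizable linear map whose fixed space is a hyperplane, called its \emph{mirror}. A \emph{root} is an eigenvector for the remaining eigenvalue. Our reference for finite reflection groups is \cite{LT09}.

\section{Monodromy of isotrivial fibrations}\label{sec monodromy}

We first check that the classification of general singular fibers applies to terminal varieties.

\begin{lemma}\label{lemma smooth}
Let $f:X\to\P^n$ be a Lagrangian fibration of a terminal symplectic variety. Then the image of the singular locus of $X$ has codimension at least two.
\end{lemma}
\begin{proof}
Let $Z$ be a component of the singular locus. By \cite{Na01} we have $\dim Z\leq 2n-4$, and by \cite{Ka06} it is a Poisson subvariety which is generically symplectic. Functions pulled back from $\P^n$ commute under the Poisson bracket, so $\dim f(Z)\leq \frac12\dim Z\leq n-2$.
\end{proof}

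\begin{proposition}\label{prop necessary}
Let $n\geq 2$ and let $f:X\to\P^n$ be an isotrivial Lagrangian fibration of a terminal symplectic variety, with reduced general singular fibers. Then its monodromy group $G$ is one of $G_4$, $G_5$, $G_8$, $G_{25}$, $G_{32}$. The general singular fibers have type III if $G=G_8$ and type IV otherwise.
\end{proposition}
\begin{proof}
A reduced general singular fiber with finite local monodromy has type II, III or IV, and its local monodromy is a reflection of order $6$, $4$ or $3$ respectively, see \cite{Ma07,HO09} and \cite[Section 4]{KLM}. As $\P^n$ is simply connected, $G$ is generated by such reflections.

Next, $G$ is irreducible; for manifolds compare \cite{KLM,Va25}. Indeed, outside a subset of codimension two we have $R^1f_*\sO_X\isom\Omega^1_{\P^n}$ by \cite{Ma05,Schn}, and this sheaf is the canonical extension of the flat bundle with fiber $H^{0,1}(X_b)$ by \cite[Theorem 2.6]{Ko86}. A splitting of the representation would therefore split $\Omega^1_{\P^n}$, which is a simple bundle.

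The irreducible reflection groups of rank at least two which are generated by reflections of order at least three are
\[
G_4,\ G_5,\ G_8,\ G_{10},\ G_{16},\ G_{18},\ G_{20},\ G_{25},\ G_{32}.
\]
If $\chi$ is the character of $G$, then $\chi+\bar\chi$ is the character of $H^1(X_b,\Q)$. Hence $\chi$ and $\bar\chi$ are the only Galois conjugates of $\chi$. This excludes $G_{10}$, $G_{16}$, $G_{18}$ and $G_{20}$, whose character fields have degree at least four. Finally, the reflections of $G_8$ have order $2$ or $4$, and those of the other four groups have order $3$.
\end{proof}

\section{Affine structures on projective space}\label{sec affine}

From now on $W\subset\operatorname{GL}_{n+1}(\C)$ is one of the five groups from the introduction. Put $N=4$ if $W=G_{25}$ and $N=3$ otherwise. In each case all reflections of $W$ have order $N-1$, and the number of mirrors is
\begin{equation}\label{eq mirrors}
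m=N(n+1).
\end{equation}
Let $M\subset\C^{n+1}$ and $U\subset\P^n$ be the complements of the mirrors.

\subsection{Braid groups}\label{subsec braid}
Let $B=\pi_1(M/W)$ be the braid group and $P=\pi_1(M)$ the pure braid group of $W$. We recall the following from \cite{BMR}. The group $B$ has generators $b_0,\ldots,b_n$, each represented by a $(N-1)$-th part of a turn around a mirror. The elements $\gamma_i=b_i^{N-1}$ and their conjugates in $B$ will be called \emph{meridians}; they generate $P$. Any two generators satisfy a braid relation
\[
b_ib_jb_i\cdots=b_jb_ib_j\cdots
\]
with $\ell_{ij}\in\{2,3,4\}$ factors on each side. We join $i$ and $j$ by a simple edge if $\ell_{ij}=3$ and by a double edge if $\ell_{ij}=4$. In the order of the table, the resulting diagrams are a triangle with simple edges, $B_3$, $A_3$, $D_4$ and $A_5$. (For $G(3,3,3)$ there is one further relation, which we will not need.) We number the nodes so that $1,\ldots,n$ form a chain with simple edges. For $B_3$ the double edge thus ends in the node $0$.

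\subsection{The Dunkl connection}\label{subsec dunkl}
For a mirror $H=\{\varphi_H=0\}$ let $\pi_H$ be the projection onto its root line with kernel $H$. For $\kappa\in\C$ consider the connection
\[
\nabla^\kappa=d-\kappa\sum_H\frac{d\varphi_H}{\varphi_H}\otimes\pi_H
\]
on the tangent bundle of $M$. It is $W$-invariant, flat and torsion free \cite[Section 2]{CHL}. In particular, flat $1$-forms are closed.

Let $\kappa\notin\Z$, and let $t$ be an equation of $H$ near a general point. The residue is non-resonant, so there is a holomorphic coframe $\eta_1,\ldots,\eta_{n+1}$ with $\eta_1|_H$ conormal such that $t^{-\kappa}\eta_1,\eta_2,\ldots,\eta_{n+1}$ are flat. Termwise integration in $t$ shows that the closed form $t^{-\kappa}\eta_1$ has a primitive which is $t^{1-\kappa}$ times a unit. After changing $t$ we obtain coordinates in which the flat forms are spanned by
\begin{equation}\label{eq flat forms}
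d(t^{1-\kappa}),\ dz_2,\ \ldots,\ dz_{n+1}.
\end{equation}
The reflections with mirror $H$ fix the forms $dz_j$, as these are determined by their restriction to $H$. So $b_i$ acts on flat vector fields as a reflection with eigenvalue $q(\kappa)=\exp\bigl(\pm2\pi \sqrt{-1}\,\frac{1-\kappa}{N-1}\bigr)$, where the sign depends only on conventions.

Now take $\kappa=1/N$. Then $q=q(1/N)$ is a primitive $N$-th root of unity. By Schur's lemma and \eqref{eq mirrors} we have $\sum_H\pi_H=N\cdot\id$, so the Euler field $\epsilon$ satisfies $\nabla^\kappa\epsilon=\id-\kappa\sum_H\pi_H=0$. Let $V$ be the space of flat vector fields at the base point modulo $\C\epsilon$. It has dimension $n$, and $b_i$ acts on it as a reflection
\[
s_i(x)=x-\lambda_i(x)v_i,\qquad v_i\in V,\quad \lambda_i\in V^*,\quad \lambda_i(v_i)=1-q.
\]
The flat $1$-forms which vanish on $\epsilon$ are closed, so they descend to $U$ and define an affine structure with developing map $z$ taking values in $V$. By \eqref{eq flat forms}, near a general point of a mirror there are coordinates $t,z_2,\ldots,z_n$ on $\P^n$ in which, up to an affine transformation,
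\begin{equation}\label{eq developing}
z=(t^{(N-1)/N},z_2,\ldots,z_n).
\end{equation}
Since $\gamma_i$ acts as $s_i^{N-1}=s_i^{-1}$, the linear holonomy group of $U$ is $G:=\langle s_0,\ldots,s_n\rangle$. We put $\nu=|1-q|^2$, so that $\nu=3$ if $N=3$ and $\nu=2$ if $N=4$.

\begin{proposition}\label{prop lattice}
The roots $v_i$ can be scaled so that the following hold.
\begin{enumerate}
\item There is a $G$-invariant positive definite Hermitian form $h$ on $V$ with $h(v_i,v_i)=\nu$, except that $h(v_0,v_0)=6$ if $W=W(B_3)$.
\item $\Lambda=\sum_{i=0}^n\Z[q]v_i$ is a $G$-invariant lattice in $V$ on which $h$ takes values in $(1-q)\Z[q]$. Its determinant $r$ is $6$, $6$, $2$, $9$, $9$ in the five cases.
\item For every $i$ we have $(1-s_i)\Lambda=\Z[q]v_i=\Lambda\cap\C v_i$.
\item $G$ is the group listed in the table.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $c_{ij}=\lambda_i(v_j)$. We claim that for $i\neq j$
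\begin{equation}\label{eq products}
c_{ij}c_{ji}=0,\ -q,\ -2q\qquad\textrm{if }\ \ell_{ij}=2,\ 3,\ 4\ \textrm{ respectively.}
\end{equation}
Two reflections with eigenvalue $q$ and independent roots act on the span of their roots by matrices
\[
\begin{pmatrix}q&-c\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-c'&q\end{pmatrix}.
\]
If they commute, then $cc'=0$. The relation of length three gives $cc'=-q$, and the relation of length four gives $cc'=-2q$ unless they commute. On a space of dimension $d$ their product has trace $d-2+2q+cc'$. For small $\kappa\neq0$ the monodromy of $\nabla^\kappa$ is close to the reflection representation of $W$, so this computes the trace of $b_ib_j$ on flat vector fields in terms of $q(\kappa)$. The trace is an entire function of $\kappa$, so the formula persists at $\kappa=1/N$. Passing to $V$ lowers trace and dimension by one, and \eqref{eq products} follows. If $\ell_{ij}=2$, then $s_is_j=s_js_i$ shows that both $c_{ij}$ and $c_{ji}$ vanish.

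Rescale the roots so that $c_{ij}=1$ for all edges $i<j$ of a spanning tree of the diagram. Only the triangle has a further edge, say $\{0,2\}$. In that case the matrix $(c_{ij})$ is singular because $\dim V=2$. As $(1-q)^2=-3q$, its determinant is $x+y$, where $x=c_{01}c_{12}c_{20}$ and $y=c_{10}c_{21}c_{02}$. Since $xy=(-q)^3=-1$, we get $c_{20}=x=\pm1$. Thus in all cases the entries belonging to simple edges are units of $\Z[q]$, while for the double edge $c_{0j}=1$ and $c_{j0}=-2q$.

Let $d_i=1$, except that $d_0=2$ for $B_3$. By \eqref{eq products} the matrix
\[
h(v_j,v_i):=d_i(1-\bar q)\,c_{ij}
\]
is Hermitian. The leading principal minors of its part indexed by the chain $1,\ldots,n$ satisfy $\Delta_k=\nu(\Delta_{k-1}-\Delta_{k-2})$. They are the first $n$ of the numbers $3,6,9,9$ if $N=3$, and they are $2,2$ if $N=4$. Hence $v_1,\ldots,v_n$ is a basis of $V$. The matrix respects the linear relation among $v_0,\ldots,v_n$, so it defines a positive definite form $h$ on $V$, linear in the first variable. We have $\lambda_i=(1-q)h(\cdot,v_i)/h(v_i,v_i)$, so the $s_i$ are unitary. This proves (1).

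The $c_{ij}$ lie in $\Z[q]$ and the $h(v_j,v_i)$ lie in $(1-q)\Z[q]$, so $\Lambda$ is invariant and discrete. Its determinant is an integer divisible by $(1-q)^n$, and it is the quotient of $\Delta_n$ by the norm of an element of $\Z[q]$. This forces $r=\Delta_n$ and proves (2).

Every row of $(c_{ij})$ contains a unit, so $(1-s_i)\Lambda=\Z[q]v_i$. For $x\in\Lambda$ the integer $h(x,x)$ is divisible by $1-q$, hence by $\nu$. Nonzero non-units of $\Z[q]$ have norm at least $\nu$, and $h(v_i,v_i)<\nu^2$. So $v_i$ is primitive, which gives (3).

The group $G$ is finite by (1) and (2), and irreducible because the diagram is connected. It is generated by reflections of order $N$ and defined over $\Q(q)$. By the list in the proof of Proposition \ref{prop necessary}, it is determined by $n$ and $N$, up to the choice between $G_4$ and $G_5$. These have one and two orbits of mirrors respectively, and a generating set of reflections meets every orbit. For the triangle all $s_i$ are conjugate, so $G=G_4$. For $B_3$ the primitive roots $v_0$ and $v_1$ have different lengths, so $G=G_5$.
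\end{proof}

Let $Y_U\to U$ be the Galois cover with group $G$ given by the linear holonomy, let $Y\to\P^n$ be its normal compactification, and let $\tY\to Y$ be a projective equivariant resolution which is an isomorphism over $U$.

\begin{lemma}\label{lemma developing}
After an affine change, the developing map induces a $G$-equivariant morphism $z:\tY\to V/\Lambda$ which is \'etale on $Y_U$.
\end{lemma}
\begin{proof}
The developing map is equivariant for an affine action of $B$ on $V$. By \eqref{eq developing} each $b_i$ acts with a fixed hyperplane. As $\lambda_1,\ldots,\lambda_n$ are independent, $b_1,\ldots,b_n$ have a common fixed point, which we take as the origin. Then $b_0$ acts by $x\mapsto s_0(x)+cv_0$, and after rescaling $z$ we may assume $c\in\{0,1\}$. Now all translation parts lie in $\Lambda$, and we obtain an equivariant local isomorphism $Y_U\to V/\Lambda$.

Over a general point of a mirror, $Y$ is smooth with coordinates $u,z_2,\ldots,z_n$, where $u^N=t$. By \eqref{eq developing} the map is $(u^{N-1},z_2,\ldots,z_n)$ there. So it is holomorphic in codimension one on $Y$, hence rational. A rational map from a smooth variety to an abelian variety is a morphism.
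\end{proof}

\section{Construction of the symplectic varieties}\label{sec construction}

Let $\overline V$ be the complex conjugate vector space and let $J=\overline V/\Lambda$. This is an abelian variety with a $G$-action, and $h$ defines an invariant polarization on it with Euler characteristic $r$. The pairing $h$ is bilinear on $V\times\overline V$. So if $w$ is the linear coordinate on $J$, then by Lemma \ref{lemma developing}
\[
\sigma=h(dz\wedge dw)
\]
is a $G$-invariant holomorphic $2$-form on $\tY\times J$. It descends to a symplectic form on
\[
X_U=(Y_U\times J)/G,
\]
for which the fibers of $X_U\to U$ are Lagrangian. As $\sigma$ is holomorphic on a smooth projective model of a finite cover, it is holomorphic on every smooth projective model of $X_U$.

\subsection{The local model}\label{subsec local}
Let $b$ be a general point of a mirror. Choose a point of $Y$ over $b$. Its stabilizer is generated by a reflection $s$ conjugate to some $s_i$; let $v\in\Lambda$ be a primitive root of $s$. Let $E\subset J$ be the elliptic curve spanned by $v$ and let $A=J^s$ be the fixed locus. By Proposition \ref{prop lattice}(3) the group $\Lambda/(1-s)\Lambda$ is torsion free, so $A$ is connected. Therefore
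\[
J=(E\times A)/F,\qquad\textrm{where }\ F=E\cap A=E^s\ \textrm{ has order }\nu.
\]
Write $z=(z_1,z')$ and $w=(w_1,w')$ according to the decomposition $V=\C v\oplus v^\perp$. Up to a constant factor in the first summand,
\[
\sigma=u^{N-2}\,du\wedge dw_1+h(dz'\wedge dw'),
\]
and $s$ multiplies $u$ and $w_1$ by the same primitive $N$-th root of unity.

Let $\Delta$ denote a small disc and let $S\to\Delta$ be the minimal resolution of the Weierstrass fibration
\[
y^2=x^3+t^2\quad\textrm{if }N=3,\qquad\qquad y^2=x^3+tx\quad\textrm{if }N=4.
\]
Its central fiber has type IV, respectively III. The substitution $t=u^N$, $x=u^2x_0$, $y=u^3y_0$ identifies $S$ with $(\Delta\times E)/\langle s\rangle$ away from $t=0$. It turns the nowhere vanishing form $dt\wedge dx/y$ into a constant multiple of $u^{N-2}du\wedge dw_1$. The nonzero points of $F$ become the sections $x=0$, which pass through the singular point of the Weierstrass model. Hence $F$ acts on $S$ by translations and permutes the $\nu$ components of the central fiber transitively. It acts freely on $A$. Consequently
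\begin{equation}\label{eq local model}
X^{\rm loc}=(S\times\Delta^{n-1}\times A)/F\longrightarrow\Delta^n
\end{equation}
is a smooth extension of $X_U$ over a neighbourhood of $b$ on which $\sigma$ is symplectic. Its singular fibers are reduced and irreducible, of type IV if $N=3$ and of type III if $N=4$. The zero section of $X_U$ extends to it. If we use an algebraic equation of the mirror in place of $t$, the same construction gives $X^{\rm loc}$ as a projective family over an \'etale neighbourhood of $b$.

\begin{theorem}\label{thm existence}
There is a $\Q$-factorial terminal symplectic variety $X$ with a Lagrangian fibration $f:X\to\P^n$ which extends $X_U\to U$ and agrees with \eqref{eq local model} near a general point of each mirror. The regular locus of $X$ is simply connected, and $f^*D$ is a prime divisor for every prime divisor $D\subset\P^n$.
\end{theorem}
\begin{proof}
Let $\tX\to\P^n$ be a smooth projective compactification of $X_U\to U$. The canonical divisor $K=\operatorname{div}(\sigma^n)$ is effective and lies over the mirrors. For each mirror, the special divisor of $X^{\rm loc}$ defines a divisorial valuation along which $\sigma^n$ has order zero. Since $\sigma^n$ has positive order along every valuation that is exceptional over the smooth variety $\tX$, this valuation is a prime divisor on $\tX$. It dominates the mirror and is not contained in $K$.

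Thus $K$ is \emph{very exceptional} over $\P^n$: it is vertical, and every prime divisor of $\P^n$ is the image of a prime divisor not contained in $K$. By \cite[Theorem 1.8]{Bi12}, if the canonical class is represented by an effective very exceptional divisor, then the relative minimal model program with scaling terminates and contracts this divisor. Let $f:X\to\P^n$ be the outcome. It is projective, $\Q$-factorial and terminal, it is unchanged over $U$, and $\sigma^n$ has no zeros on $X^\reg$. So $X$ is a symplectic variety.

Over an \'etale neighbourhood of $b$, both $X$ and $X^{\rm loc}$ are terminal with trivial canonical class, so they are isomorphic in codimension one. Let $D'$ be the strict transform on $X^{\rm loc}$ of an ample divisor of $X$. A rational curve in a fiber of $X^{\rm loc}$ comes from a component of the central fiber of $S$, so its deformations cover a divisor. As $D'$ is movable, it has nonnegative degree on all such curves. By the cone theorem and the basepoint free theorem, applied to a small multiple of $D'$, it is relatively semiample, see \cite{KM98}. This gives a small birational morphism $X^{\rm loc}\to X$. Its exceptional locus is covered by rational curves \cite{Kaw91}, and contracting one of them would contract a divisor. Hence it is an isomorphism.

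It follows that $f$ has integral fibers outside a subset of codimension two. As $f$ is equidimensional, $f^*D$ is prime for every prime divisor $D$.

Finally, the zero section gives $\pi_1(X_U)=\Lambda\rtimes\pi_1(U)$, and this group surjects onto $\pi_1(X^\reg)$. The meridians map to the identity, because the zero section extends to $X^{\rm loc}$. They generate $\pi_1(U)$, so $\pi_1(X^\reg)$ is a quotient of $\Lambda/\sum_i(1-s_i)\Lambda$. This group is zero by Proposition \ref{prop lattice}(3).
\end{proof}

\section{Rigidity}\label{sec rigidity}

We keep the fibration $f:X\to\P^n$ of Theorem \ref{thm existence} and put $L=f^*\sO(1)$. The main point is that the cohomology of $U$ with coefficients in $V$ contributes nothing to $H^2(X,\C)$ except the symplectic form.

\begin{proposition}\label{prop cocycles}
The classes in $H^1(P,V)$ which restrict to zero on the cyclic group generated by each meridian form a space of dimension at most one.
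\end{proposition}
\begin{proof}
For $i\neq j$ let $P_{ij}\subset P$ be the normal closure of $\gamma_i$ and $\gamma_j$ in $\langle b_i,b_j\rangle$. It is generated by meridians. The roots $v_i,v_j$ are independent by \eqref{eq products}. We first show that $P_{ij}$ has a central element which acts on $V_{ij}=\C v_i+\C v_j$ as a scalar different from $1$. On this plane $s_is_j$ has determinant $q^2$ and trace $2q+c_{ij}c_{ji}$. Using \eqref{eq products} we find:
\begin{center}
\begin{tabular}{c|cccc}
& $\ell_{ij}=2$ & $\ell_{ij}=3$, $N=3$ & $\ell_{ij}=3$, $N=4$ & $\ell_{ij}=4$\\ \hline
$k$ & $N-1$ & $3$ & $6$ & $4$\\
$(s_is_j)^k$ on $V_{ij}$ & $q^{-1}$ & $-1$ & $-1$ & $q$
\end{tabular}
\end{center}
In each case $(b_ib_j)^k$ is central in $\langle b_i,b_j\rangle$ by the braid relation. Adding the relations $\gamma_i=\gamma_j=1$ to the braid relation defines the groups $(\Z/(N-1))^2$, $W(A_2)$, $G_4$ and $W(B_2)$, in which $b_ib_j$ has order $k$. So $(b_ib_j)^k\in P_{ij}$ is the element we want.

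Call a subgroup $\Gamma\subset P$ \emph{saturated} if for all $g\in B$ and $i\neq j$
\[
g\gamma_ig^{-1}\in\Gamma\ \textrm{ and }\ g\gamma_jg^{-1}\in\Gamma\quad\Longrightarrow\quad gP_{ij}g^{-1}\subset\Gamma.
\]
Intersections and $B$-conjugates of saturated subgroups are saturated. Let $\Gamma_0$ be the smallest saturated subgroup containing $\gamma_0,\ldots,\gamma_n$. It contains all $P_{ij}$, and hence all elements $b_i^{\mp1}\gamma_jb_i^{\pm1}$. So the saturated subgroup $b_i^{\pm1}\Gamma_0b_i^{\mp1}$ contains every $\gamma_j$, and therefore contains $\Gamma_0$. Thus $\Gamma_0$ is normal in $B$, which means that $\Gamma_0=P$.

Now let $c:P\to V$ be a cocycle whose class is as in the statement. This means that the value of $c$ on each meridian lies in the root line of that meridian. We claim that the subgroup $\Gamma_c=\{\gamma\in P\mid c(\gamma)=0\}$ is saturated. The group $Q=gP_{ij}g^{-1}$ preserves $V'=gV_{ij}$ and acts trivially on its orthogonal complement. The component of $c|_Q$ in this complement is a homomorphism vanishing on meridians, so it is zero. Moreover $H^1(Q,V')=0$, because a central element acts as a nontrivial scalar. So there is $x\in V'$ with $c(\gamma)=\gamma x-x$ for all $\gamma\in Q$. If $c$ vanishes on $g\gamma_ig^{-1}$ and $g\gamma_jg^{-1}$, then $x$ is orthogonal to $gv_i$ and $gv_j$. Hence $x=0$ and $Q\subset\Gamma_c$, as claimed.

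It follows that $c$ is determined by the $n+1$ values $c(\gamma_i)\in\C v_i$. The coboundaries form a subspace of dimension $n$, which proves the proposition.
\end{proof}

\begin{proposition}\label{prop betti}
The variety $X$ is an irreducible symplectic variety with $b_2(X)=4$ and Picard number two.
\end{proposition}
\begin{proof}
Consider the K\"unneth decomposition with complex coefficients
\[
H^2(\tY\times J)^G=H^2(\tY)^G\oplus\bigl(H^1(\tY)\otimes H^1(J)\bigr)^G\oplus H^2(J)^G.
\]
The first summand is spanned by divisor classes, as $\tY/G$ is rational. We have $H^1(J)\isom V\oplus\overline V$, and $V$ is irreducible with non-real character. So the third summand is spanned by the polarization. For the second one, there are injections
\[
\bigl(H^1(\tY)\otimes V\bigr)^G\hookrightarrow\bigl(H^1(Y_U)\otimes V\bigr)^G=H^1(\pi_1(U),V)\hookrightarrow H^1(P,V).
\]
The $N$-th power of a meridian is contractible in $\tY$. So a class in the image vanishes on this power, and hence on the cyclic group generated by the meridian. By Proposition \ref{prop cocycles} and complex conjugation, the second summand has dimension at most two. It is therefore spanned by $\sigma$ and $\bar\sigma$.

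Let $\widehat X$ be a common resolution of $X$ and $(\tY\times J)/G$ which is an isomorphism over $U$. The latter variety has quotient singularities. Hence $H^2(\widehat X)$ is spanned by $\sigma$, $\bar\sigma$, the polarization and classes of divisors which do not dominate $\P^n$. By Theorem \ref{thm existence}, each of these divisors is a multiple of $L$ modulo the exceptional divisors of $\widehat X\to X$. As $X$ has rational singularities, $H^2(X)$ injects into the quotient of $H^2(\widehat X)$ by the exceptional divisors. So $b_2(X)\leq4$, and $\sigma$ spans the reflexive $2$-forms on $X$. On the other hand $H^2(X)$ contains $\sigma$ and $\bar\sigma$, see \cite[Section 3]{BL22}, as well as $L$ and an ample class.

Since $X^\reg$ is simply connected, $X$ has no nontrivial quasi-\'etale covers. By the decomposition theorem \cite{HP19} it is a product of Calabi-Yau varieties and irreducible symplectic varieties. The existence of $\sigma$ excludes factors of the first kind, and its uniqueness shows that there is only one factor.
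\end{proof}

\subsection{Deforming the fibration}\label{subsec deforming}
By a \emph{deformation of $f$} we mean a flat deformation $\sX\to(T,0)$ of the complex space $X$ together with a morphism $\Phi:\sX\to\P^n$ that restricts to $f$. We use two general facts. Every flat deformation of a $\Q$-factorial terminal symplectic variety is locally trivial \cite{Na06}. The locally trivial deformation space of an irreducible symplectic variety is smooth of dimension $b_2-2$, and the locus to which a line bundle with nonzero Chern class extends is a smooth hypersurface \cite[Section 4]{BL22}.

\begin{theorem}\label{thm main}
For each of the five groups $W$, the variety $X$ is a projective, $\Q$-factorial, terminal, irreducible symplectic variety and $f:X\to\P^n$ is an isotrivial Lagrangian fibration. Moreover:
\begin{enumerate}
\item $X^\reg$ is simply connected and $b_2(X)=4$.
\item The discriminant of $f$ is the union of the mirrors of $W$. The general singular fibers are reduced and irreducible, of type IV if $N=3$ and of type III if $N=4$. The monodromy group is $G$.
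\item If $\Phi$ is a deformation of $f$, then for every point $p\in T$ close to $0$ the fibration $\Phi_p$ is, up to an automorphism of $\P^n$, isomorphic to $f$ locally over $\P^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm existence} and Propositions \ref{prop lattice} and \ref{prop betti}, only (3) remains to be shown. By \ref{subsec deforming}, the deformation space $\Def(X,L)$ is a smooth curve. We show that it is filled by the degenerate twistor deformations of $f$, which for manifolds are due to Markman \cite{Mar14} and Verbitsky \cite{Ve15}.

Let $x_0,\ldots,x_n$ be homogeneous coordinates on $\P^n$. Over $\{x_ix_j\neq0\}$ let $\xi_{ij}$ be the vector field on $X$ corresponding to $f^*d\log(x_i/x_j)$ under $\sigma$. It extends over the singular locus by normality. These vector fields are tangent to the compact fibers of $f$, so they are complete. They commute and form a cocycle. Hence for $\tau\in\C$ the flows $\exp(\tau\xi_{ij})$ glue the open sets $f^{-1}\{x_i\neq0\}$ to a complex space $X^\tau$ with a morphism $f^\tau:X^\tau\to\P^n$. By construction $f^\tau$ is isomorphic to $f$ locally over $\P^n$.

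Under the isomorphism $H^1(X,T_X)\isom H^{1,1}(X)$ given by $\sigma$, the Kodaira-Spencer class of this family is a nonzero multiple of $c_1(L)$. So the classifying map $(\C,0)\to\Def(X,L)$ is an isomorphism of germs. For $p$ close to $0$, the pair $(\sX_p,\Phi_p^*\sO(1))$ is therefore isomorphic to $(X^\tau,(f^\tau)^*\sO(1))$ for some $\tau$. All sections of this line bundle come from $\P^n$, so $\Phi_p$ and $f^\tau$ differ by a projective transformation.
\end{proof}

Together with Proposition \ref{prop necessary} we obtain

\begin{theorem}\label{thm groups}
Let $n\geq 2$. A finite group $G\subset\operatorname{GL}_n(\C)$ is the monodromy group of an isotrivial Lagrangian fibration $X\to\P^n$ with $X$ terminal and with reduced general singular fibers if and only if it is one of $G_4$, $G_5$, $G_8$, $G_{25}$, $G_{32}$. \qed
\end{theorem}

\section{Singularities}\label{sec singularities}

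A smooth variety among our five would be a new irreducible symplectic manifold and a counterexample to Sawon's conjecture. The minimal model program does not tell us what happens over the intersections of the mirrors, but Riemann-Roch decides the question.

\begin{theorem}\label{thm singular}
None of the five varieties $X$ is smooth.
\end{theorem}
\begin{proof}
Suppose that $X$ is smooth, and hence an irreducible symplectic manifold.

First let $n=2$. Let $\theta\in H^2(X,\Q)$ restrict to the polarization $h$ on the smooth fibers, so that $\int_XL^2\theta^2=2r$. By \cite[Lemma 4.1 and the proof of Lemma 4.2]{DHMV}, which rest on Guan's bounds for the Betti numbers,
\begin{equation}\label{eq guan}
\frac{\bigl(\int_Xc_2(X)\,L\,\theta\bigr)^2}{1152\,r}=\int_X\operatorname{td}^{1/2}(X)\geq\frac{25}{32}.
\end{equation}
We compute the left hand side over a general line in $\P^2$. In the local model \eqref{eq local model}, the complex $f^*\Omega^1_{\P^2}\to T_X\to f^*T_{\P^2}$ is the sum of an exact complex and the Koszul complex of $dt$ on $S$. So modulo $L^2$ the class $c_2(X)$ is $\mu$ times the class of the critical locus, where the Milnor number $\mu$ is $4$ for type IV and $3$ for type III. The critical locus meets a singular fiber in the curve $A/F$. The isogeny $E\times A\to J$ has degree $\nu$ and the polarization has degree $h(v,v)$ on $E$. So it has degree $\nu r/h(v,v)$ on $A$, and $\theta$ has degree $r/h(v,v)$ on $A/F$. Summing over the mirrors, $\int_Xc_2(X)L\theta$ equals
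\[
9\cdot4\cdot2=72,\qquad 6\cdot4\cdot2+3\cdot4\cdot1=60,\qquad 12\cdot3\cdot1=36
\]
for $G=G_4$, $G_5$, $G_8$. The left hand side of \eqref{eq guan} is then $3/4$, $25/48$ or $9/16$, a contradiction in each case.

Now let $n=3$ or $4$, so that $N=3$ and $r=9$. The polarization $h$ and the semicharacter $x\mapsto(-1)^{h(x,x)}$ define a $G$-invariant line bundle $\Theta$ on $J$. We linearize it so that $G$ acts trivially on its fiber at the origin. It descends to $X_U$ and extends to a line bundle on $X$, again denoted by $\Theta$. This bundle is $f$-ample because $X$ has Picard number two. Hence $\sE=f_*\Theta$ is locally free of rank $9$, and $\chi(X,\Theta\otimes L^k)=\chi(\P^n,\sE(k))$.

Over $U$ the bundle $\sE$ is flat with fiber $H^0(J,\Theta)$. Its degree is minus the sum of the residues of $\det\sE$ along the $m$ mirrors. In the local model, $\Theta$ pulls back to an exterior product $\Theta_S\boxtimes\Theta|_A$. The direct image $\sE_S$ of $\Theta_S$ has rank three and is the sum of three eigenlines for $F$, while $H^0(A,\Theta|_A)$ is three times the regular representation of $F$, with trivial action of $s$. Taking $F$-invariants shows that locally $\sE\isom\sE_S^{\oplus3}$, compatibly with the connections. We have $\Theta|_E\isom\sO_E(3\cdot0)$, and the basis $1,x_0,y_0$ of its sections shows that the determinant of $s$ on them is a primitive cube root of unity. So the residue of $\det\sE$ is an integer $\varrho$ prime to $3$. The local models at the different mirrors are isomorphic, since the mirrors form one $W$-orbit, and the extension of $\Theta$ across the irreducible special divisor is unique up to multiples of that divisor. Hence $\varrho$ modulo $9$ does not depend on the mirror. As $m=12$ or $15$, we obtain
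\[
\deg\sE\equiv-m\varrho\equiv\pm3\pmod 9.
\]

Put $y=k+\frac19\deg\sE+\frac{n+1}2$. By Riemann-Roch on $\P^n$ we have $\chi(\sE(k))=p(y)$ for a polynomial $p$ with leading term $\frac9{n!}y^n$ and without a term of degree $n-1$. By Nieper-Wi\ss kirchen's formula \cite{Ni03}, see also \cite[Section 5]{Ji23}, the Euler characteristic of a line bundle on $X$ is a polynomial in its Beauville-Bogomolov square which has parity $(-1)^n$ after a translation of the variable. The square of $\Theta\otimes L^k$ is an affine function of $k$, so $p(-y)=(-1)^np(y)$. Thus $p$ takes integer values on $\frac13+\Z$ if $n=3$, and on $\frac16+\Z$ if $n=4$.

If $n=3$, then $p(y)=\frac32y^3+\alpha y$ and
\[
p(-\tfrac23)+2p(\tfrac13)=-\tfrac13,
\]
which is absurd. If $n=4$, then $p(y)=\frac38y^4+\alpha y^2+\beta$ and
\[
p(\tfrac76)-p(-\tfrac56)=\tfrac29+\tfrac13\bigl(p(\tfrac76)-2p(\tfrac16)+p(-\tfrac56)\bigr),
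\]
which is absurd as well.
\end{proof}

\subsection{Vista}
The three fourfolds have isolated singularities, and we do not know whether these are quotient singularities. We also do not know whether a $\Q$-factorial terminal symplectic variety with $b_2\geq5$ can carry a Lagrangian fibration over $\P^n$ with additive fibers that survive all deformations. If it cannot, then Sawon's conjecture would be reduced to manifolds with $b_2=4$, and by Theorem \ref{thm main} that case cannot be settled without using smoothness in codimension four or more.

\end{document}
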